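# Marginal likelihoods and posterior emptying for overfitted hidden Markov models via supermartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian inference for hidden Markov models with too many states, under Dirichlet$(\alpha,\dots,\alpha)$ priors on the rows of the transition matrix. We prove that Bayes factors select the true number $k$ of states for every $\alpha>0$. For strongly identifiable emissions with a $d$-dimensional parameter, we find the exact exponent of the marginal likelihood. The posterior empties the surplus states below $\alpha=(k-1+d/2)/k$ and merges them above it. These sharp results cover all cases except a window of $\alpha$ when $d=1$. The proofs replace tests based on mixing by bets on identification functions, which remain valid for non-ergodic chains.

## 1 Introduction

We consider data from a hidden Markov model (HMM) with $k$ states, analysed with a model that has $r$ states. Each state has a $d$-dimensional emission parameter, and each row of the transition matrix has a Dirichlet$(\alpha,\dots,\alpha)$ prior. Does the marginal likelihood select $r=k$? If $r>k$, what does the posterior do with the surplus states? For independent mixtures, Rousseau and Mengersen (2011) showed that surplus components are emptied if $\alpha<d/2$ and duplicate true components if $\alpha>d/2$. For HMMs, to our knowledge, both questions have been answered only for priors designed to avoid non-ergodic chains. The obstacle is that an overfitted HMM can imitate the truth while mixing arbitrarily slowly, so the usual tests lose their power guarantee.

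Our tests come from the mechanism of Casgrain, Larsson and Ziegel (2022). Identification functions generate nonnegative supermartingales whatever the dependence in the data, and a regret bound turns a violated moment condition into power. We apply this with each candidate parameter as the null hypothesis. The moment conditions refer to the occupation frequencies of the hidden path, so no mixing time appears.

Our first contribution is that Bayes factors are strongly consistent for every $\alpha>0$ (Theorem 6.1). This covers Poisson emissions and Gaussian emissions with unknown means and covariances, on compact parameter sets.

Our second contribution is a sharp description for strongly identifiable emissions (Theorems 6.2 and 6.3). Almost surely, the log marginal likelihood of $n$ observations falls short of the true log-likelihood by
$$\tfrac12\Big\{k(k-1+d)+(r-k)\min\big(k\alpha,\;k-1+\tfrac d2\big)\Big\}\log n+O(\log\log n).$$
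The posterior switches from emptying to merging at
$$\alpha^*=\frac{k-1+d/2}{k}.$$
Unlike the mixture threshold, this depends on the true order. One range is left open. If $d=1$ and $k\ge2$, we only bound the exponent for $1/2<\alpha<1$, and we do not decide between emptying and merging for $1/2\le\alpha<1$.

The closest earlier work is Gassiat and Rousseau (2014). They obtain contraction rates and a consistent order estimator for priors that penalize nearly non-ergodic matrices, and they describe the case $k=1$, $r=2$ in detail. Van Havre et al. (2016) obtain emptying for special asymmetric priors that keep the chain ergodic. Chen, Fuh and Kao (2024) study Bayes factors under weaker identifiability conditions than ours. Their priors keep all transition probabilities away from zero, and they suggest that this restriction can be relaxed. Mixture codes with additional penalties were used by Liu and Narayan (1994) and Gassiat and Boucheron (2003).

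In singular learning theory, the coefficient of $\log n$ is called the learning coefficient (Watanabe, 2009). For HMMs, Yamazaki and Watanabe (2005) gave upper bounds, and Hosino, Watanabe and Watanabe (2005) treated its variational approximation. Our proofs also use three classical ideas: testing arguments for posteriors (Ghosal and van der Vaart, 2007), the path count of Whittle (1955), and the description of Markovian functions of a chain by invariant subspaces (Gurvits and Ledoux, 2005).

Section 2 recalls the betting argument and Section 3 specifies the model. Section 4 constructs the tests. Section 5 computes the prior mass of the parameters that survive them. Section 6 proves the main theorems and Section 7 gives examples. Two proofs are deferred to the appendix.

## 2 Testing via supermartingales

Ville's inequality states that a nonnegative supermartingale $(Z_n)_{n\ge N}$ satisfies $P(\sup_{n\ge N}Z_n\ge x)\le E[Z_N]/x$. An identification function, evaluated at the true value of a functional, has conditional mean zero and is therefore a fair bet. We need only finitely many bets at a time. The resulting bound is of Azuma–Hoeffding type.

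**Lemma 2.1 (Power from regret).** Let $(\mathcal F_t)$ be a filtration and $J$ a finite set. For $j\in J$, let $m^j_t$ be $\mathcal F_{t+L}$-measurable, with $|m_t^j|\le2$ and $E[m^j_t\mid\mathcal F_t]=0$. Then for $0<\varepsilon\le1$,
$$P\Big(\max_j\Big|\sum_{t\le N-L}m^j_t\Big|>N\varepsilon\Big)\le2L|J|\,e^{-N\varepsilon^2/(16L)}.$$

*Proof.* For each $j$, each residue class modulo $L$ and each $\eta=\pm\varepsilon/8$, form the product of $1+\eta m^j_t$ over the times $t\le N-L$ in that class. This is the final value of a nonnegative martingale with mean one, and it has at most $N/L$ factors. The average $W$ of these products has regret at most $\log(2L|J|)$ against the best of them.

On the stated event, the sum over some class exceeds $N\varepsilon/L$ in absolute value. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, the best product then exceeds $e^{N\varepsilon^2/(16L)}$. Apply Markov's inequality to $W$. ∎

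## 3 Specifying the model and the prior

### 3.1 The marginal likelihood

Let $(f_\gamma)_{\gamma\in\Gamma}$ be densities on a standard Borel space, with $\Gamma\subset\mathbb R^d$ compact. A parameter $\theta=(A,\gamma_1,\dots,\gamma_r)$ consists of an $r\times r$ stochastic matrix and $r$ points of $\Gamma$. Under $P_\theta$, the hidden path $S=(S_t)$ is a Markov chain with matrix $A$. Its initial law may be taken to be either uniform or stationary. Given $S$, the observations $X_t\sim f_{\gamma_{S_t}}$ are independent.

The prior has a Lebesgue density that lies between two positive multiples of
$$\prod_{i,j}A_{ij}^{\alpha-1}.$$
We write $\mathbf P$ for the resulting joint law of $(\theta,S,X)$, and $\Pi_n$ for the posterior of $(\theta,S)$ given $X_{1:n}$.

The true law $P_*$ is a stationary HMM with $k$ states. Its matrix $A^*$ has positive entries and stationary vector $\mu^*$. Its emission parameters $\gamma_1^*,\dots,\gamma^*_k$ are distinct interior points of $\Gamma$. Almost sure statements refer to $P_*$. Our object of study is the $P_*$-supermartingale
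$$M_n=M_n^{(r)}=\frac{\int p_\theta(X_{1:n})\,\mathbf P(d\theta)}{p_*(X_{1:n})}.$$
Set
$$s=r-k,\qquad D=k(k-1+d),\qquad \kappa=k-1+\tfrac d2,\qquad\kappa_\alpha=(k-1)\min(\alpha,1)+\tfrac d2 .$$

### 3.2 Conditions on the emissions

The *label* $c(\gamma)$ is the index of the true parameter nearest to $\gamma$, with ties broken in a fixed way. Put $\delta(\gamma)=\gamma-\gamma^*_{c(\gamma)}$. The following is assumed throughout.

**Assumption 3.1.**

(i) The map $\gamma\mapsto f_\gamma$ is continuous into $L^1$. Near each $\gamma_a^*$ we have $f_\gamma\ll f_{\gamma_a^*}$, and $\gamma\mapsto f_\gamma/f_{\gamma^*_a}$ is twice continuously differentiable into $L^2(f_{\gamma_a^*})$.

(ii) The $k(d+1)$ functions $f_{\gamma_a^*}$ and $\partial_lf_{\gamma^*_a}$ are linearly independent.

(iii) For each $r$ there are $\omega\in(0,1]$, $C<\infty$ and a finite set $\mathcal H_0$ of bounded functions such that, for all probability vectors $\mu$ and all $\gamma_1,\dots,\gamma_r$,
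$$\sum_i\mu_i|\delta(\gamma_i)|^2\le C\max_{h\in\mathcal H_0}\Big|\int h\Big(\sum_i\mu_if_{\gamma_i}-\sum_a\mu_a^*f_{\gamma_a^*}\Big)\Big|^\omega .$$

As in Chen (1995) and Rousseau and Mengersen (2011), sharp rates need a second-order condition. Consider identities of the form
$$\sum_a\big(x_af_{\gamma_a^*}+y_a\cdot\nabla f_{\gamma^*_a}+\operatorname{tr}(Q_a\nabla^2f_{\gamma_a^*})\big)+\sum_jz_jf_{\gamma_j}=0,\tag{1}$$
with $Q_a$ positive semidefinite, $z_j\ge0$, and finitely many $\gamma_j\in\Gamma\setminus\{\gamma_1^*,\dots,\gamma_k^*\}$. The family is *strongly identifiable* if (1) forces all coefficients to vanish.

**Lemma 3.2.** Suppose (i) holds.

(a) A strongly identifiable family satisfies (ii), and satisfies (iii) with $\omega=1$.

(b) Suppose that, on an open set containing $\Gamma$, finite mixtures are identifiable and $\gamma\mapsto\int hf_\gamma$ is real analytic for every bounded $h$. Then (iii) holds for some $\omega$.

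The proof is in the appendix. By (ii), there are bounded functions $h_a,h_{a,l}$ dual to $f_{\gamma_a^*},\partial_lf_{\gamma_a^*}$. Their expectations under $f_\gamma$ are twice continuously differentiable near the true parameters. Uniformly on $\Gamma$, they satisfy
$$\varphi_a(\gamma)=1_{\{c(\gamma)=a\}}+O(|\delta(\gamma)|^2),\qquad\varphi_{a,l}(\gamma)=1_{\{c(\gamma)=a\}}\delta(\gamma)_l+O(|\delta(\gamma)|^2).\tag{2}$$

## 4 Power without mixing

Let $N$ be a large power of two, and put
$$L=\lceil\log N\rceil,\qquad\varepsilon=N^{-1/2}\log^2N.$$
The symbol $\lesssim$ hides a constant, and $\lessapprox$ hides a fixed power of $\log N$. Both may depend on $r$, the prior and the model.

Let $\mathcal G$ consist of all products $g(x_{1:L})=\prod_{t\le L}g_t(x_t)$ with factors in $\mathcal H_0\cup\{1,h_a,h_{a,l}\}$. Its size is polynomial in $N$. For a constant $C_0$, let $T_N$ be the event that
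$$\Big|\frac1N\sum_{t\le N-L}g(X_{t:t+L-1})-E_*g\Big|\le C_0\varepsilon\|g\|_\infty\quad\text{for all }g\in\mathcal G.$$

Let $N_{ij}$ count the transitions from $i$ to $j$ in $S_{1:N+1}$. Put $N_i=\sum_jN_{ij}$ and $\mu_i=N_i/N$. Write $E_{\theta,\mu}$ for expectation under the HMM $\theta$ started from $\mu$. We call $(\theta,S)$ *compatible* if
$$|N_{ij}/N-\mu_iA_{ij}|\le2\varepsilon,\qquad|E_{\theta,\mu}g-E_*g|\le(C_0+2)\varepsilon\|g\|_\infty\tag{3}$$
for all $i,j$ and all $g\in\mathcal G$. The first inequality implies $\|\mu A-\mu\|_1\lesssim\varepsilon$.

**Proposition 4.1.** Let $C_0$ be large enough, and let $\mathcal E_N$ be any events depending on $(\theta,S)$. Almost surely, for all large $N$ and all $n\ge N$,
$$M_n\Pi_n(\mathcal E_N)\le\log^2N\,\big\{\mathbf P(\mathcal E_N,\text{ compatible})+e^{-\log^2N}\big\}.$$

*Proof.* Apply Lemma 2.1 under $P_\theta$, with $\mathcal F_t=\sigma(S_{1:t},X_{1:t-1})$, to the identification functions
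$$1_{\{S_t=i\}}\big(1_{\{S_{t+1}=j\}}-A_{ij}\big),\qquad\frac{g(X_{t:t+L-1})-E_\theta[g(X_{t:t+L-1})\mid S_t]}{\|g\|_\infty}.$$
Outside an event of probability at most $e^{-\log^2N}$, the first part of (3) holds and each empirical average in $T_N$ is within $2\varepsilon\|g\|_\infty$ of $E_{\theta,\mu}g$. Hence, for every $\theta$,
$$P_\theta(T_N,\text{ not compatible})\le e^{-\log^2N}.$$
The same argument applies to $P_*$. There, positivity of $A^*$ turns $\|\mu A^*-\mu\|_1\lesssim\varepsilon$ into $\|\mu-\mu^*\|_1\lesssim\varepsilon$. So $P_*(T_N^c)\le e^{-\log^2N}$ for large $C_0$.

The process $1_{T_N}M_n\Pi_n(\mathcal E_N)$, $n\ge N$, is a nonnegative $P_*$-supermartingale. Its initial mean is at most $\mathbf P(\mathcal E_N\cap T_N)$. Apply Ville's inequality and the Borel–Cantelli lemma, noting that $\log^{-2}N$ is summable over powers of two. ∎

We now extract algebraic constraints from (3). Put $\delta_i=\delta(\gamma_i)$ and $I_a=\{i:c(\gamma_i)=a\}$. Let $\mu^a$ and $A^{ab}$ be the corresponding blocks of $\mu$ and $A$. For a word $\mathbf a=(a_1,\dots,a_l)$ of labels, define
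$$\xi_{\mathbf a}=\mu^{a_1}A^{a_1a_2}\cdots A^{a_{l-1}a_l},\qquad P_*(\mathbf a)=\mu^*_{a_1}A^*_{a_1a_2}\cdots A^*_{a_{l-1}a_l}.$$

**Lemma 4.2.** There is a constant $C_1\ge e$ such that, for every compatible pair and every word of any length $l$,
$$\sum_i\mu_i|\delta_i|^2\lesssim\varepsilon^\omega,\qquad|\xi_{\mathbf a}\mathbf 1-P_*(\mathbf a)|+\Big|\sum_i\xi_{\mathbf a}(i)\delta_i\Big|\le C_1^l\varepsilon^\omega.\tag{4}$$

*Proof.* The first bound follows from (3) and Assumption 3.1(iii). Since $\|\mu A^t-\mu\|_1\lesssim t\varepsilon$, it gives $E_{\theta,\mu}|\delta_{S_t}|^2\lesssim t\varepsilon^\omega$.

For $l\le L$, apply (3) to $\prod_{t\le l}h_{a_t}(x_t)$, and to the same product with last factor $h_{a_l,j}$. Replacing the factors one at a time by the leading terms in (2) gives the second bound. For $l>L$ it is trivial, because $C_1^l\varepsilon^\omega\ge N\varepsilon$. ∎

In particular $\mu(I_a)=\mu_a^*+o(1)$. Thus no pair is compatible if $r<k$ and $N$ is large.

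Let $r\ge k$. In each class $I_a$, pick a *main state* $i_a$ that maximizes $\mu_i$, so that $\mu_{i_a}\gtrsim1$. The other $s$ states are *surplus*. For surplus $j$, let $w_j$ be the smallest number $2^l\varepsilon$, $l\ge0$, that is at least $\mu_j$. By (3) and (4),
$$A_{i_aj}\lesssim w_j,\qquad|\delta_j|^2\lesssim\min(1,\varepsilon^\omega/w_j).\tag{5}$$
The *type* $\tau$ of a compatible pair records the labels, the main states and the $w_j$. There are $\lessapprox1$ types.

## 5 The prior mass of compatible parameters

Let $G_\tau(\theta)$ be the $P_\theta$-probability that $(\theta,S)$ is compatible and of type $\tau$. Define
$$J_\tau(\alpha)=\int G_\tau(\theta)\prod_{i,j}A_{ij}^{\alpha-1}\,d\theta,\qquad V_\tau=\prod_{j\text{ surplus}}\min(1,\varepsilon^\omega/w_j)^{d/2}.$$
Then $\mathbf P(\text{compatible of type }\tau)\lesssim J_\tau(\alpha)$. We bound $J_\tau$ at two values of $\alpha$ and interpolate.

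### 5.1 Small Dirichlet parameter

**Proposition 5.1.** For $\alpha_0=1/\log N$, we have $J_\tau(\alpha_0)\lessapprox\varepsilon^DV_\tau$.

*Proof. Step 1: counting paths.* Fix $S_1$, $S_{N+1}$ and the array $(N_{ij})$. A path is determined by the lists of successors of each state. The last exits from the states other than $S_{N+1}$ form a spanning tree $\mathcal T$ of the visited states. So the number of paths is at most
$$\sum_{\mathcal T}\prod_i\frac{N_i!}{\prod_jN_{ij}!}\prod_{(i,j)\in\mathcal T}\frac{N_{ij}}{N_i}.$$
Integrating the probability of one path against $\prod A_{ij}^{\alpha_0-1}$ gives at most
$$\prod_i\frac{\prod_j\Gamma(N_{ij}+\alpha_0)}{\Gamma(N_i+r\alpha_0)},$$
where $\Gamma(\cdot)$ is the gamma function. For integers $0\le x\le N$ we have $\Gamma(x+\alpha_0)/x!\lessapprox(1+x)^{-1}$ and $x!/\Gamma(x+r\alpha_0)\lesssim1+x$. The tree cancels the factor $1+N_i$ for every visited state except its root. The array therefore has total weight
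$$\lessapprox N\sum_{\mathcal T}W_{\mathcal T},\qquad W_{\mathcal T}=\prod_{(i,j)\notin\mathcal T}(1+N_{ij})^{-1}.$$

Fix $\mathcal T$. Call an array *balanced* if its inflows and outflows differ as they do for a path from $S_1$ to $S_{N+1}$. A balanced array is determined by its entries off $\mathcal T$. Summing over balanced arrays with entries $O(N)$ thus gives
$$\sum W_{\mathcal T}\lessapprox1.\tag{6}$$

*Step 2: frequently used cycles.* Consider the word formed by $r$ repetitions of $(1,a,b)$ followed by $1$. By (4), some state sequence with these labels has probability $\gtrsim1$ under $(\mu,A)$. By (3), each of its transitions has $N_{ij}\gtrsim N$.

Two of its states at positions $1,4,\dots,3r+1$ coincide. This gives a closed walk whose label counts are a positive multiple of $e_{1a}+e_{ab}+e_{b1}$. As $a,b$ vary, these vectors span a space of dimension $m=k^2-k+1$. We thus obtain closed walks with count arrays $z_1,\dots,z_m$ whose label counts are linearly independent. There are boundedly many choices for them. By (4), all their states, and all main states, have $\delta_i=o(1)$.

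*Step 3: rigidity.* Fix $z_1,\dots,z_m$ and the surplus emission parameters. Call an array, together with the main emission parameters, *admissible* if it arises from a compatible pair of type $\tau$ with these data. Put $F_{ij}=N_{ij}/N$. By (3), the vector
$$\Phi(F,\gamma)=\Big(\Big(\sum_{i,j}F_{ij}\varphi_a(\gamma_i)\varphi_b(\gamma_j)\Big)_{a,b},\ \Big(\sum_{i,j}F_{ij}\varphi_{a,l}(\gamma_i)\Big)_{a,l}\Big)$$
is then within $O(\varepsilon)$ of a fixed vector.

Take two admissible points whose arrays differ by $\sum_hy_hz_h$, with $y\in\mathbb Z^m$. Let their main parameters differ by $\Delta=(\Delta_a)$. By (2), the difference of the values of $\Phi$ is
$$\Big(\text{label counts of }\tfrac1N\textstyle\sum_hy_hz_h,\ \ (\mu_{i_a}\Delta_a)_a\Big)+o(1)\big(|y|/N+|\Delta|\big).$$
Hence $|y|/N+|\Delta|\lesssim\varepsilon$. Both arrays have total $N$, which imposes one nontrivial linear equation on $y$. So $O((N\varepsilon)^{m-1})$ values of $y$ are possible. Taking $y=0$ shows that, for each array, the admissible main parameters have volume $O(\varepsilon^{kd})$.

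*Step 4: summation.* Add $\sum_hy_hz_h$ to each admissible array, for every $y\in\{0,\dots,N\}^m$. This preserves balance. It changes $W_{\mathcal T}$ by a bounded factor, because the affected entries are of order $N$. By Step 3, each resulting array is produced $O((N\varepsilon)^{m-1})$ times. So (6) gives
$$N^m\sum_{\text{admissible}}W_{\mathcal T}\lessapprox(N\varepsilon)^{m-1},$$
that is, $N\sum_{\text{admissible}}W_{\mathcal T}\lessapprox\varepsilon^{k(k-1)}$. The main parameters contribute $\varepsilon^{kd}$. By (5), the surplus parameters contribute $V_\tau$. ∎

### 5.2 The uniform prior

**Proposition 5.2.** If $\omega=1$, then
$$J_\tau(1)\lessapprox\varepsilon^DV_\tau\prod_{j\text{ surplus}}\varepsilon^{k-1}w_j.$$

*Proof.* We bound the volume of $\{\theta:G_\tau(\theta)>0\}$. Take a compatible pair of type $\tau$. Let $K_a\subset\mathbb R^{I_a}$ be the closed symmetric convex hull of the vectors $\varepsilon e_i$, $i\in I_a$, and the vectors $C_1^{-l}\xi_{\mathbf a}$, where $\mathbf a$ has any length $l$ and ends in $a$.

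Every $y\in K_a$ has $\|y\|_\infty\le1$ and satisfies
$$yA^{ab}\in C_1K_b,\qquad|yA^{ab}\mathbf 1-A^*_{ab}\,y\mathbf 1|\lesssim\varepsilon,\qquad\Big|\sum_iy_i\delta_i\Big|\lesssim\varepsilon,\qquad|y_j|\lesssim w_j\ \ (j\text{ surplus}).\tag{7}$$
It suffices to check this on the generators. The first property holds by construction, and the next two follow from (4). The last follows from $\xi_{\mathbf a}(j)\le(\mu A^{l-1})_j\le\mu_j+O(l\varepsilon)$.

*Step 1: a triangular basis.* Start with $\beta^{i_a}=\mu^a/\mu_{i_a}$ and $\sigma_{i_a}=1$. Among the vectors of $K_a$ that vanish at all states chosen so far, take one of maximal sup norm, and choose a state $p$ where this norm is attained. Rescale the vector to $\beta^p$ with $\beta^p_p=1$. Let $\sigma_p$ be the norm, rounded down to the form $2^l\varepsilon$ with $l\ge0$.

Repeating this orders $I_a$. Write $p\prec q$ if $p$ precedes $q$ in the same class. The $\sigma_p$ are nonincreasing along each class, and $\sigma_q\lesssim w_q$ for surplus $q$. The $\beta^p$ form a bounded unitriangular matrix. Eliminating coordinates in order shows that, for a constant $C$,
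$$\sigma_p\beta^p\in CK_a,\qquad K_a\subset\Big\{\sum_{p\in I_a}x_p\sigma_p\beta^p:|x_p|\le C\Big\}.\tag{8}$$
There are $\lessapprox1$ choices for the orders and the $\sigma_p$, and we fix them.

*Step 2: discretizing the basis.* Let $c=1/(2r^2)$. For each $p$, go through the states $q\succ p$ in order. Add to $\beta^p$ a multiple of the original $\beta^q$, with coefficient at most $c\sigma_q/\sigma_p$ in absolute value, so that $\beta^p_q$ becomes an integer multiple of $c\sigma_q/\sigma_p$.

This is a bounded unitriangular change of the basis $(\sigma_p\beta^p)$, so (8) persists. We still have $\beta^{i_a}\mathbf 1\ge1/2$. All entries are bounded, and $|\beta^{i_a}_q|\lesssim w_q$ by (7) and (8). The number of possible bases is therefore
$$\lesssim\prod_{q\text{ surplus}}w_q\prod_{p\prec q}\frac{\sigma_p}{\sigma_q}.\tag{9}$$

*Step 3: the volume for a given basis.* Regard the $\beta^p$ as a basis of $\mathbb R^r$. For each $p$, record:

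- the sums of $\beta^pA$ over $I_1,\dots,I_{k-1}$;
- the coefficients of $\beta^q$ in $\beta^pA$, for surplus $q$.

The total $\beta^pA\mathbf 1=\beta^p\mathbf 1$ is known, and $\beta^{i_b}\mathbf 1\ge1/2$. Hence $A$ is an affine function of these $r(r-1)$ numbers, with bounded coefficients.

By (7) and (8), the sums lie in fixed intervals of length $O(\varepsilon/\sigma_p)$, and the coefficients are $O(\min(1,\sigma_q/\sigma_p))$. Use the bound $\sigma_q/\sigma_p$ when $p\prec q$ or when $p$ is the main state of another class. Use the bound $1$ otherwise. The possible matrices $A$ then have volume
$$\lesssim\prod_p\Big(\frac\varepsilon{\sigma_p}\Big)^{k-1}\prod_{q\text{ surplus}}\sigma_q^{k-1}\prod_{p\prec q}\frac{\sigma_q}{\sigma_p}=\varepsilon^{r(k-1)}\prod_{p\prec q}\frac{\sigma_q}{\sigma_p}.$$

The surplus emission parameters have volume $O(V_\tau)$. Given them, the constraint $|\sum_i\beta^{i_a}_i\delta_i|\lesssim\varepsilon$ confines each main parameter to a ball of radius $O(\varepsilon)$. Multiplying these volumes by (9) cancels the ratios $\sigma_q/\sigma_p$ and proves the claim. ∎

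### 5.3 General Dirichlet parameter

**Corollary 5.3.** For every fixed $\alpha>0$,
$$J_\tau(\alpha)\lessapprox\varepsilon^{D+s\omega\min(k\alpha,\,d/2)}.\tag{10}$$
If $\omega=1$, then
$$J_\tau(\alpha)\lessapprox\varepsilon^D\prod_{j\text{ surplus}}w_j^{k\alpha}(\varepsilon/w_j)^{\kappa_\alpha}.\tag{11}$$

*Proof.* By (5), $J_\tau(\alpha)\lesssim J_\tau(\alpha')\prod_jw_j^{k(\alpha-\alpha')}$ for $0<\alpha'\le\alpha$. Changing an exponent of $\varepsilon$ or $w_j$ by $O(\alpha_0)$ costs only a constant factor.

Take $\alpha'=\alpha_0$ and use Proposition 5.1. Then (10) follows from
$$w^{k\alpha}\min(1,\varepsilon^\omega/w)^{d/2}\lesssim\varepsilon^{\omega\min(k\alpha,d/2)}.$$

For $\alpha\ge1$, take $\alpha'=1$ and use Proposition 5.2 to get (11). For $\alpha<1$, Hölder's inequality gives
$$J_\tau(\alpha)\le J_\tau(1)^xJ_\tau(\alpha_0)^{1-x},\qquad x=\frac{\alpha-\alpha_0}{1-\alpha_0}.$$
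The right side is $\lessapprox\varepsilon^DV_\tau\prod_j(\varepsilon^{k-1}w_j)^\alpha$, which is (11). ∎

The lower bound comes from two explicit families of parameters, one with empty states and one with merged states. It is proved in the appendix.

**Proposition 5.4.** Let $r\ge k$. Almost surely, for all large $N$ and all $n\in[N,2N]$,
$$M_n\gtrapprox\varepsilon^{D+s\min(k\alpha,\kappa)}.$$

## 6 Bayes factors and the posterior

**Theorem 6.1 (Consistency of Bayes factors).** For every $\alpha>0$ and every $r\ne k$, there is $c>0$ such that, almost surely, $M_n^{(r)}/M_n^{(k)}\le n^{-c}$ for all large $n$. Consequently, under any prior on finitely many orders that charges $k$, the posterior probability of $k$ tends to one almost surely.

*Proof.* Take $n\in[N,2N]$. Proposition 5.4 gives $M_n^{(k)}\gtrapprox\varepsilon^D$. Apply Proposition 4.1 with $\mathcal E_N$ the whole space. For $r>k$, (10) gives $M_n^{(r)}\lessapprox\varepsilon^{D+s\omega\min(k\alpha,d/2)}$. For $r<k$ there are no compatible pairs, so $M_n^{(r)}\lessapprox e^{-\log^2N}$. ∎

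**Theorem 6.2 (The exponent of the marginal likelihood).** Let the emissions be strongly identifiable and let $r\ge k$. There is a constant $C$ such that, almost surely for all large $n$,
$$n^{-\{D+s\min(k\alpha,\kappa)\}/2}(\log n)^{-C}\le M_n\le n^{-\{D+s\min(k\alpha,\kappa_\alpha)\}/2}(\log n)^C.$$
The two exponents coincide unless $d=1$, $k\ge2$ and $1/2<\alpha<1$.

*Proof.* The lower bound is Proposition 5.4. Since $\varepsilon\le w_j\le2$, each surplus factor in (11) is $\lesssim\varepsilon^{\min(k\alpha,\kappa_\alpha)}$. Summing over types and applying Proposition 4.1 gives the upper bound.

If $\alpha\ge1$ or $k=1$, then $\kappa_\alpha=\kappa$. If $\alpha\le\min(1,d/2)$, both minima equal $k\alpha$. These cases cover everything outside the stated window. ∎

**Theorem 6.3 (Emptying and merging).** Let the emissions be strongly identifiable, let $r>k$, and put $\alpha^*=\kappa/k$. In each case below there is a constant $C$ such that the stated event has posterior probability tending to one almost surely.

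(i) *Emptying.* Suppose $\alpha<\alpha^*$, and also $\alpha<1/2$ if $d=1$. Then there are states $i_1,\dots,i_k$ with
$$|A_{i_ai_b}-A^*_{ab}|+|\gamma_{i_a}-\gamma_a^*|\le n^{-1/2}(\log n)^C\quad\text{for all }a,b,$$
and the other states have total stationary probability at most $n^{-1/2}(\log n)^C$.

(ii) *Merging.* Suppose $\alpha>\alpha^*$, and also $\alpha\ge1$ if $d=1$ and $k\ge2$. Then $S_{1:n}$ visits every state at least $n(\log n)^{-C}$ times, and every $\gamma_i$ is within $n^{-1/4}(\log n)^C$ of a true parameter.

*Proof.* Take $n\in[N,2N]$. By Propositions 4.1 and 5.4, an event is negligible under $\Pi_n$ if its compatible part has prior probability at most $\varepsilon^{D+s\min(k\alpha,\kappa)}(\log N)^{-H}$, for a sufficiently large constant $H$.

(i) The hypothesis says that $k\alpha<\kappa_\alpha$. Put $\varepsilon'=\varepsilon\log^BN$. By (11), the types with some $w_j>\varepsilon'$ have total mass
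$$\lessapprox\varepsilon^{D+sk\alpha}(\log N)^{-B(\kappa_\alpha-k\alpha)}.$$
The hidden power does not depend on $B$, so these types are negligible for large $B$.

For the remaining types, use (5), and (4) with $l=1,2$. They show that $A_{i_aj}$ for surplus $j$, $A_{i_ai_b}-A^*_{ab}$ and $\gamma_{i_a}-\gamma_a^*$ are all $O(\varepsilon')$.

Among parameters with these properties, consider those with an entry below $(\log N)^{-B'}$ in a surplus row. The prior is dominated by a multiple of one with independent Dirichlet rows. So they have mass $\lesssim(\varepsilon')^{D+sk\alpha}(\log N)^{-\alpha B'}$, which is negligible for large $B'$. For all other parameters, equate the stationary flows into and out of the surplus states. This bounds their stationary probability by $O(\varepsilon'\log^{B'}N)$.

(ii) The hypothesis says that $k\alpha>\kappa=\kappa_\alpha$. By (11), the types with some $w_j<(\log N)^{-B}$ have mass
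$$\lessapprox\varepsilon^{D+s\kappa}(\log N)^{-B(k\alpha-\kappa)},$$
which is negligible for large $B$. For the remaining types, all $\mu_i\gtrsim(\log N)^{-B}$. Then (4) gives $|\delta_i|^2\lesssim\varepsilon\log^BN$. ∎

**Remark 6.4.** Since $k$ is unknown in practice, it is useful that every $\alpha<\min(1,d/2)$ gives emptying for all $k$. This threshold cannot be raised. Indeed, $\alpha^*=d/2$ for $k=1$, and $\alpha^*\to1$ as $k\to\infty$.

## 7 Examples

In each example $\Gamma$ is a compact subset of the open parameter space. Assumption 3.1(i) holds because the families are regular exponential families. Rates are given up to powers of $\log n$.

**Example 1 (Poisson emissions).** Taking generating functions turns (1) into a sum of polynomials times distinct exponentials. Hence the family is strongly identifiable, with $d=1$. For $\alpha=1$, the surplus states merge and the Bayes factor of $r$ against $k$ is $n^{-s(2k-1)/4}$. For $\alpha\le1/2$ the Bayes factor is $n^{-sk\alpha/2}$, and for $\alpha<1/2$ the surplus states are emptied.

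**Example 2 (Gaussian means).** With a known covariance matrix, Fourier transforms show strong identifiability in every dimension. For $d=10$ and $k=4$ we get $\alpha^*=2$. The choice $\alpha=3$ satisfies the mixture rule $\alpha<d/2$, yet the HMM posterior empties no state.

For $k=1$ and $\alpha\ge d/2$, the Bayes factor is $n^{-sd/4}$. This is slower than the rate $n^{-sd/2}$ stated by Chen, Fuh and Kao (2024) for their priors. The reason is that merged parameters can spread over distances of order $n^{-1/4}$.

**Example 3 (Gaussian means and covariances).** This family is not strongly identifiable, so Theorems 6.2 and 6.3 do not apply. Assumption 3.1(ii) holds because nonzero polynomial multiples of distinct Gaussian densities are linearly independent. Finite mixtures are identifiable (Yakowitz and Spragins, 1968), so Lemma 3.2(b) gives (iii). By Theorem 6.1, Bayes factors are consistent for every $\alpha>0$.

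## Appendix A: Proofs

### A.1 Proof of Lemma 3.2

Let $g_1,g_2,\dots$ be the indicators of a countable algebra that generates the Borel sets. Put
$$G_j(\mu,\gamma)=\int g_j\Big(\sum_i\mu_if_{\gamma_i}-\sum_a\mu_a^*f_{\gamma^*_a}\Big).$$

(a) Condition (ii) is the case $Q_a=0$, $z_j=0$ of strong identifiability. If (iii) fails with $\omega=1$, then for each $J$ there is $(\mu,\gamma)$ with
$$\Delta:=\sum_i\mu_i|\delta_i|^2+\sum_a\Big(|\mu(I_a)-\mu_a^*|+\Big|\sum_{i\in I_a}\mu_i\delta_i\Big|\Big)>J\max_{j\le J}|G_j|.$$
Pass to a subsequence on which the labels are constant and each $\gamma_i$ converges. If the limit is not a true parameter, then $\mu_i=O(\Delta)$. Otherwise, expand $f_{\gamma_i}$ to second order around the limit.

Along a further subsequence, the difference of the two mixtures divided by $\Delta$ converges in $L^1$ to an expression as on the left of (1). By the definition of $\Delta$, its coefficients are not all zero. It integrates to zero against every $g_j$, so it vanishes almost everywhere. This contradicts strong identifiability.

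(b) Enlarge $\Gamma$ to a finite union of closed boxes inside the open set. The pairs $(\mu,\gamma)$ then form a compact semianalytic set. The ring of germs of real analytic functions on such a set is Noetherian (Frisch, 1967). So for some $J$, the function $G=\sum_{j\le J}G_j^2$ vanishes only where the two mixtures agree.

By identifiability, $H=\sum_i\mu_i\prod_a|\gamma_i-\gamma_a^*|^2$ vanishes there too. Łojasiewicz's inequality states that if $G,H$ are analytic near a compact semianalytic set, and $H$ vanishes at the zeros of $G$ in that set, then $|H|\le C|G|^c$ on it for some $c>0$ (Bierstone and Milman, 1988, Theorem 6.4). Since $H\gtrsim\sum_i\mu_i|\delta_i|^2$, condition (iii) follows. ∎

### A.2 Proof of Proposition 5.4

Put $\bar\varepsilon=N^{-1/2}/\log N$. Take $I_1=\{1,k+1,\dots,r\}$ and $I_a=\{a\}$ for $a\ge2$. Let $x^a$ be a probability row vector on $I_a$. Each block of $A$ decomposes uniquely as
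$$A^{ab}=(A^*_{ab}+z_{ab})\mathbf 1x^b+\mathbf 1u^{ab}+v^{ab}x^b+R^{ab},$$
where $u^{ab}\mathbf 1=0$, $x^av^{ab}=0$, $x^aR^{ab}=0$ and $R^{ab}\mathbf 1=0$. The row sums of $A$ equal one exactly when $\sum_bz_{ab}=0$ and $\sum_bv^{ab}=0$. So $z,u,v,R$ range over spaces of dimensions $k(k-1)$, $ks$, $(k-1)s$ and $s^2$.

Fix a small constant $c_0$. Let $(\rho,\rho')$ be either $(\bar\varepsilon,c_0)$ or $(\bar\varepsilon^{1/2},\bar\varepsilon^{1/2})$, so that $\rho\rho'\le\bar\varepsilon$. Consider parameters satisfying, for all $a$ and all $j\in I_a$,
$$|z|\le\bar\varepsilon,\quad|u|\le\rho,\quad|v|\le\rho',\quad|R|\le c_0,\quad\Big|\sum_{i\in I_a}x_i^a\delta_i\Big|\le\bar\varepsilon,\quad x^a_j|\delta_j|\le\rho,\quad|\delta_j|\le\rho'.\tag{12}$$

*Step 1: these parameters are close to the truth.* Start the HMM $\theta$ from $\mu^0=(\mu_a^*x^a)_a$. Let $\Lambda_t$ be the likelihood ratio of its first $t$ labels and observations, relative to the law of the true hidden states $Y_{1:t}$ and observations. This is a $P_*$-martingale with mean one. We have $\Lambda_t=\xi_t\mathbf 1$, where
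$$\xi_1=x^{Y_1}(I+E_1),\qquad\xi_{t+1}=\frac{\xi_tA^{Y_tY_{t+1}}}{A^*_{Y_tY_{t+1}}}(I+E_{t+1}).$$
Here $E_t$ is diagonal, with entries $f_{\gamma_j}(X_t)/f_{\gamma^*_{Y_t}}(X_t)-1$ for $j\in I_{Y_t}$.

Write $\xi_t=\Lambda_tx^{Y_t}+\eta_t$, so that $\eta_t\mathbf 1=0$. If $Y_{t+1}=b$, the fraction in the recursion equals $(\Lambda_t+\zeta)x^b+\eta'$, where
$$\eta'\mathbf 1=0,\qquad|\zeta|\lesssim\bar\varepsilon\Lambda_t+\rho'|\eta_t|,\qquad|\eta'|\lesssim\rho\Lambda_t+c_0|\eta_t|.$$
Condition on the past and on $Y_{t+1}=b$. By Assumption 3.1(i) and (12), the $L^2$ norms of $x^bE_{t+1}\mathbf 1$, $x^bE_{t+1}$ and $E_{t+1}$ are $O(\bar\varepsilon)$, $O(\rho)$ and $O(\rho')$ respectively. The first of these uses a second-order expansion and $\sum_jx_j^b|\delta_j|^2\lesssim\rho\rho'$.

Hence, in $L^2(P_*)$,
$$\|\Lambda_{t+1}-\Lambda_t\|\le C\big(\bar\varepsilon\|\Lambda_t\|+\rho'\|\eta_t\|\big),\qquad\|\eta_{t+1}\|\le C\big(\rho\|\Lambda_t\|+c_0\|\eta_t\|\big),$$
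with $C$ independent of $c_0$. This includes $t=0$, with $\Lambda_0=1$ and $\eta_0=0$.

Choose $c_0\le1/(2C)$. Since $\|\Lambda_t\|$ is nondecreasing, induction gives $\|\eta_t\|\le2C\rho\|\Lambda_t\|$. Orthogonality of martingale increments then gives
$$\|\Lambda_{t+1}\|^2\le(1+O(\bar\varepsilon^2))\|\Lambda_t\|^2,\qquad\text{so}\qquad\|\Lambda_{2N}-1\|^2\lesssim\log^{-2}N.$$

*Step 2: passing to the marginal likelihood.* Let $\mathcal B$ be a set of parameters, each of which satisfies (12) for one of finitely many choices of $x$. The variance bound survives conditioning on the observations and averaging over the prior restricted to $\mathcal B$. By Doob's inequality, the resulting martingale stays above $1/2$ until time $2N$, except with probability $O(\log^{-2}N)$.

In both constructions below, the columns of $A$ in the support of $\mu^0$ have entries $\gtrsim1$. So the stationary initial law, like the uniform one, dominates a constant multiple of $\mu^0$. By the Borel–Cantelli lemma, almost surely for all large $N$,
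$$M_n\gtrsim\mathbf P(\mathcal B)\qquad\text{for all }n\le2N.$$

*Step 3: empty states.* Take $x^1=e_1$ and $(\rho,\rho')=(\bar\varepsilon,c_0)$. For a small constant $c$, condition (12) holds if:

- for $a\le k$, row $a$ of $A$ is within $c\bar\varepsilon$ of $(A^*_{a\cdot},0,\dots,0)$, and $|\gamma_a-\gamma_a^*|\le\bar\varepsilon$;
- for $j>k$, row $j$ is within $c$ of $(A^*_{1\cdot},0,\dots,0)$, and $|\gamma_j-\gamma_1^*|\le c$.

Each of the $ks$ entries $A_{aj}$ with $a\le k<j$ contributes a factor of order $\bar\varepsilon^\alpha$. Thus $\mathbf P(\mathcal B)\gtrsim\bar\varepsilon^{D+sk\alpha}$.

*Step 4: merged states.* Take $\rho=\rho'=\bar\varepsilon^{1/2}$. Let $x^1$ range over a $\rho$-separated set of $\gtrsim\rho^{-s}$ probability vectors with all coordinates at least $1/(2r)$. For small $c_0$, condition (12) forces all entries of $A$ to be $\gtrsim1$. Each choice of $x^1$ therefore gives prior mass
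$$\gtrsim\bar\varepsilon^{k(k-1)}\rho^{ks}\rho^{(k-1)s}\cdot\bar\varepsilon^{kd}\rho^{sd}.$$
Since $\mu^0A-\mu^0=O(\rho)$, the vector $\mu^0$ is within $O(\rho)$ of the stationary vector of $A$. So each $A$ occurs for boundedly many $x^1$. The union of these sets therefore has mass $\gtrsim\bar\varepsilon^{D+s\kappa}$.

Taking the larger of the masses from Steps 3 and 4, and using $\bar\varepsilon=\varepsilon/\log^3N$, completes the proof. ∎
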